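\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Perp}{\perp\!\!\!\perp}
\newcommand{\ve}{\varepsilon}
\newcommand{\tp}{^{\top}}

\begin{document}

\title{\textbf{Identification of Regression Models with an Endogenous Binary Regressor and Instrument-Dependent Misclassification}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a regression model whose binary regressor is endogenous and is misclassified, nondifferentially, at rates that vary freely with the instrument. The conditions of \citet{ks22} for this model turn out to force the regressor to be exogenous. We give conditions that allow endogeneity and need no auxiliary covariate. One binary instrument identifies the regression function and all misclassification rates in closed form if it does not shift the first six moments of the error and an observable $3\times4$ matrix has full rank. Six is optimal: with a $K$-valued instrument and an $L$-valued covariate excluded from the misclassification rates, $m$ moments give generic identification if and only if $m\ge3$ and $K+L\lfloor m/2\rfloor\ge5$. Without the rank condition, seven moments leave at most four values of the coefficient, and at most three if the sign of the first stage is known. Both bounds are attained even when the instrument is fully independent of the error.
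\end{abstract}

\section{Introduction}

Schooling and participation in welfare programs are chosen by the individual and are often misreported in surveys \citep{black03,kreider12}. An instrument that shifts the choice may also shift the accuracy of the report, and \citet{haider25} find that it does so in routine empirical settings.

We study the model
\begin{equation}\label{model}
Y=\alpha(V)+\beta(V)T^*+\ve,\qquad E[\ve|Z,V]=0,
\end{equation}
where $Y$ is the outcome, $T^*$ is an unobserved binary regressor that may be correlated with $\ve$, $Z$ is an instrument, and $V$ is a covariate, which may be absent. In place of $T^*$ we observe a binary report $T$ whose error rates may depend on $Z$. Every statement can be read as conditional on further controls $X$.

When $T^*$ is exogenous, the model can be identified with an instrument \citep{mahajan06,lewbel07,hu08} or with restrictions on higher moments \citep{chen08}. The endogenous case is harder. \citet{dg19}, henceforth DG, show that the conditions of \citet{mahajan06} for this case imply exogeneity. They then identify $\beta$ by assuming that $Z$ does not shift the first three moments of $\ve$ and that
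\begin{equation}\label{invariance}
\text{the misclassification rates do not depend on $Z$.}
\end{equation}
\citet{nguimkeu19} treat a parametric model with one-sided endogenous misreporting.

Two results that dispense with (\ref{invariance}) are closest to ours, and both rely on a covariate $V$ that moves $T^*$ but not the misclassification rates. \citet{yanagi19} identifies the local average treatment effect (LATE) if $V$ takes at least three values and is also excluded from the contrast $E[Y|T^*=1,Z,V]-E[Y|T^*=0,Z,V]$. For binary $V$ he requires (\ref{invariance}). \citet{ks22}, henceforth KS, identify (\ref{model}) in their Proposition 1 with binary $Z$ and binary $V$. Their Assumption 1(b) is
\begin{equation}\label{ks}
E[\ve|T^*,Z,V]=E[\ve|T^*,V].
\end{equation}
The argument of DG applies to this condition too: together with (\ref{model}) and the relevance of $Z$, it gives $E[\ve|T^*,Z,V]=0$ (Proposition \ref{prop_exog}). The result of KS therefore covers only exogenous regressors.

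\begin{example}[Normal Selection]\label{ex_normal}
Let $Z$ be binary, let $\ve$ be normal and independent of $Z$, and let $\Pr(T^*=1|\ve,Z=z)=\Phi(\pi_z+\rho\ve)$, where $\Phi$ is the standard normal distribution function and $\pi_0\ne\pi_1$. This is the textbook model of an endogenous binary regressor. Condition (\ref{ks}) holds only if $\rho=0$.
\end{example}

This paper identifies the model without (\ref{invariance}), without (\ref{ks}), and without a covariate. We adopt the idea of DG of restricting higher moments of $\ve$. Our main observation is that, in a suitable basis of polynomials in $Y$, these restrictions split into two groups. One group is linear in a transformation of the misclassification rates and does not involve $\beta$. The other then gives $\beta$ explicitly. This has three consequences.

First, the model is identified in closed form under a rank condition on observable moments (Proposition \ref{prop_main}). Second, we find exactly how many moments are needed for generic identification, for all finite supports of $Z$ and $V$ (Proposition \ref{prop_count} and Table \ref{table}). Our moment restrictions are not implied by the assumptions of KS or \citet{yanagi19}, but the same proposition shows that first moments cannot suffice once (\ref{ks}) is dropped. Third, one might hope that full independence of $Z$ and $\ve$ makes any rank condition unnecessary. We show that it does not, and we find the largest identified sets that can occur (Proposition \ref{prop_finite}). They have at most four points, whereas the bounds of \citet{ura18}, \citet{possebom} and \citet{ban}, which allow instrument-dependent misclassification under weaker assumptions, are intervals.

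\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
 & no covariate & binary $V$ & $V$ takes $\ge3$ values\\
\midrule
binary $Z$ & 6 & 4 & 3\\
$Z$ takes 3 values & 4 & 3 & 3\\
$Z$ takes $\ge4$ values & 3 & 3 & 3\\
\bottomrule
\end{tabular}
\caption{The smallest number of moments that identifies $\beta$ generically.}\label{table}
\end{table}

Section 2 contains the point identification results, and Section 3 derives an estimator from them. Section 4 removes the rank condition. Section 5 concludes, and Section 6 contains the proofs. An expression such as $E[We^{tY}]$ stands for the formal series $\sum_kE[WY^k]t^k/k!$. We use only finitely many of its coefficients, so no moment generating function needs to exist.

\section{Identification of the Model with Instrument-Dependent Misclassification}

Let $Z\in\{0,\dots,K-1\}$ and $V\in\{1,\dots,L\}$, where $K\ge2$, $L\ge1$, and every cell $(z,v)$ has positive probability. The case $L=1$ is the model without a covariate. Write $p_{zv}:=\Pr(T^*=1|z,v)$ and, for a random variable $W$ and $z\ge1$,
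\[
\Delta_{zv}[W]:=E[W|Z=z,V=v]-E[W|Z=0,V=v].
\]
A \emph{structure} is a distribution of $(Y,T^*,T,Z,V)$ together with functions $\alpha,\beta$ satisfying (\ref{model}). The \emph{identified set} of a parameter consists of its values over all structures that satisfy the maintained assumptions and generate the observed distribution of $(Y,T,Z,V)$.

We first record why (\ref{ks}) has to be abandoned.

\begin{proposition}\label{prop_exog}
If (\ref{model}) and (\ref{ks}) hold and $p_{1v}\neq p_{0v}$ for all $v$, then $E[\ve|T^*,Z,V]=0$.
\end{proposition}

We use the following conditions instead. They are indexed by an integer $m\ge1$.

\begin{assumption}\label{assn_1}
(a) $E|\ve|^m<\infty$ and $E[\ve^k|Z,V]=E[\ve^k|V]$ for $k\le m$.
(b) $E[\ve^k|T^*,T,Z,V]=E[\ve^k|T^*,Z,V]$ for $k\le m-1$.
(c) $p_{zv}\ne p_{0v}$ for all $z\ge1$ and all $v$.
(d) $\Pr(T=1|T^*,Z,V)=a_Z+(b_Z-a_Z)T^*$, where $0\le a_z<b_z\le1$.
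(e) $\beta(v)\neq0$ for all $v$.
\end{assumption}

Part (a) holds if $\ve$ has $m$ moments and is independent of $Z$ given $V$. It does not condition on $T^*$, so it allows endogeneity. Part (b) says that misclassification is nondifferential. For $m=3$, these two parts are the moment conditions of DG. Part (c) is the relevance of the instrument. Part (d) lets the false positive rate $a_z$ and the false negative rate $1-b_z$ vary with $z$. As in KS, it excludes $V$ from these rates; a covariate that cannot be excluded should be placed in $X$. Part (e) sets aside a trivial case. Since $\Delta_{zv}[Y]=\beta(v)(p_{zv}-p_{0v})$, the data reveal whether $\beta(v)=0$. If so, $\alpha(v)=E[Y|V=v]$, and we remove $v$ from the support.

For $\lambda=(c_0,d_0,\dots,c_{K-1},d_{K-1})\tp\in\mathbb R^{2K}$, let $W_\lambda:=c_Z+d_Z(T-1/2)$. We represent the misclassification rates by the vector $\lambda$ for which $E[W_\lambda|T^*,Z,V]=T^*-1/2$, namely
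\begin{equation}\label{lambda}
c_z=\frac{1-a_z-b_z}{2(b_z-a_z)},\quad d_z=\frac1{b_z-a_z};\qquad
a_z=\frac12-\frac{c_z+1/2}{d_z},\quad b_z=\frac12-\frac{c_z-1/2}{d_z}.
\end{equation}
Next, for $z\ge1$ and $0\le k<m$, define polynomials $H_{kzv}$ by
\begin{equation}\label{H}
\sum_{k<m}H_{kzv}(y)\frac{t^k}{k!}\equiv\frac{te^{ty}}{\Delta_{zv}[e^{tY}]}\pmod{t^m}.
\end{equation}
They depend only on the observable numbers $\mu_j:=\Delta_{zv}[Y^j]$, $j\le m$, and they are well defined because $\mu_1\ne0$. Dropping the subscripts $zv$, we can compute them recursively:
\[
H_0=\frac1{\mu_1},\qquad H_k(y)=\frac1{\mu_1}\Bigl(y^k-\sum_{j=1}^k\binom kj\frac{\mu_{j+1}}{j+1}H_{k-j}(y)\Bigr).
\]
Define the observable vector $q_{kzv}\in\mathbb R^{2K}$ by requiring $q_{kzv}\tp\lambda=\Delta_{zv}[W_\lambda H_{kzv}(Y)]$ for every $\lambda$.

We show in Section 6 that, under Assumption \ref{assn_1}, the true $\lambda$ satisfies
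\begin{equation}\label{key}
\sum_{k<m}(q_{kzv}\tp\lambda)\frac{t^k}{k!}\equiv\kappa_{\beta(v)}(t)\pmod{t^m},
\end{equation}
where
\begin{equation}\label{kappa}
\kappa_\beta(t):=\frac t2\coth\frac{\beta t}2=\frac1\beta+\frac{\beta t^2}{12}-\frac{\beta^3t^4}{720}+\frac{\beta^5t^6}{30240}-\cdots.
\end{equation}
Whatever the value of $\beta(v)$, the right side of (\ref{key}) is even in $t$ and does not depend on $z$. Hence $Q\lambda=0$, where $Q$ is the observable matrix whose rows are, for all $v$,
\[
q_{kzv}\tp\quad(k<m\text{ odd},\ z\ge1)\qquad\text{and}\qquad(q_{kzv}-q_{k1v})\tp\quad(k<m\text{ even},\ z\ge2).
\]

\begin{assumption}\label{assn_2}
$Q$ has rank $2K-1$.
\end{assumption}

With a binary instrument, no covariate and $m=6$, the matrix $Q$ is $3\times4$. In the design of KS ($K=L=2$) with $m=4$, it is $4\times4$. In both cases Assumption \ref{assn_2} asks for rank three. The next proposition is our main identification result.

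\begin{proposition}\label{prop_main}
Let Assumption \ref{assn_1} hold with $m\ge3$, and let Assumption \ref{assn_2} hold. Then $\alpha(v)$, $\beta(v)$, $a_z$, $b_z$ and $p_{zv}$ are identified for all $(z,v)$. Specifically, if $\ell$ is the solution of $Q\ell=0$ whose $d_0$-entry is one, then
\begin{equation}\label{closed}
\begin{gathered}
\lambda=\frac{\ell}{\sqrt{6(q_{011}\tp\ell)(q_{211}\tp\ell)}},\qquad \beta(v)=\frac1{q_{01v}\tp\lambda},\\
p_{zv}=\tfrac12+E[W_\lambda|z,v],\qquad\alpha(v)=E[Y|Z=0,V=v]-\beta(v)p_{0v},
\end{gathered}
\end{equation}
and $(a_z,b_z)$ is given by (\ref{lambda}).
\end{proposition}

\begin{remark}
Any known homogeneous linear restriction on $\lambda$ can be appended to $Q$ with no change in the proof. For $K=2$, $L=1$ and $m=3$, condition (\ref{invariance}) supplies the rows $c_0=c_1$ and $d_0=d_1$. The vector $(1,0,1,0)\tp$ satisfies both, but its inner product with $q_{111}$ is one by (\ref{H}). The rank is therefore automatically three, and we recover Theorem 2.3 of DG.
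\end{remark}

\begin{remark}
The effect of $T^*$ need not be constant across individuals. Let $K=2$, let the conditions of \citet{ia94} hold given $V$ with potential outcomes $Y(0)$ and $Y(1)$, and let $\beta(v)$ be the LATE. For a polynomial $g$ of degree at most $m$, the difference $\Delta_{1v}[g(Y-\beta(v)T^*)]$ equals $p_{1v}-p_{0v}$ times the mean of $g(Y(1)-\beta(v))-g(Y(0))$ among compliers with $V=v$. Given finite moments, Assumption \ref{assn_1}(a) thus says that the two potential outcomes of these compliers have the same central moments up to order $m$.
\end{remark}

We now ask when Assumption \ref{assn_2} can hold, and whether another method could use fewer moments. Let $U:=Y-\beta(V)T^*$, and let $\theta$ collect all $a_z$, $b_z$ and $\beta(v)$. Let $\psi$ collect $\theta$ and the latent moments
\[
E[U^k|V=v]\quad(1\le k\le m),\qquad E[T^*U^k|z,v]\quad(0\le k\le m-1).
\]
We say that $\beta$ is \emph{generically identified} if it is identified at every structure that satisfies Assumption \ref{assn_1} and whose $\psi$ lies outside a fixed Lebesgue null set. The attainable values of $\psi$ contain an open set, as the proof of the next proposition shows, so this requirement is not vacuous.

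\begin{proposition}\label{prop_count}
Under Assumption \ref{assn_1}, $\beta$ is generically identified if and only if
\begin{equation}\label{count}
m\ge3\quad\text{and}\quad K+L\lfloor m/2\rfloor\ge5.
\end{equation}
More precisely:
(a) If (\ref{count}) holds, there is a nonzero polynomial such that Assumption \ref{assn_2} holds whenever $\psi$ is not one of its zeros.
(b) If (\ref{count}) fails, every $\psi$ in some nonempty open set belongs to a structure that is observationally equivalent to a structure with a different $\beta$. Both structures satisfy Assumption \ref{assn_1} and $T\Perp\ve\,|\,(T^*,Z,V)$.
\end{proposition}

The excluded covariate of KS is therefore useful but not essential. With a binary instrument, a binary covariate lowers the required number of moments from six to four.

\section{Estimation and Inference}

The formulas in (\ref{closed}) give an estimator that needs no numerical optimization. Let
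\[
R:=\bigl(Y,\dots,Y^m,\ T-\tfrac12,\ (T-\tfrac12)Y,\dots,(T-\tfrac12)Y^{m-1}\bigr)\tp,
\]
and let $\omega$ stack $E[R|z,v]$ over all cells. The vectors $q_{kzv}$ and the matrix $Q$ are functions of $\omega$. Let $\ell$ minimize $\|Q\ell\|^2$ subject to its $d_0$-entry being one, which is a linear least squares problem. Substituting $\ell$ into (\ref{closed}) and (\ref{lambda}) expresses the vector $\vartheta$ of all $\alpha(v),\beta(v),a_z,b_z,p_{zv}$ as $\vartheta=\mathcal G(\omega)$. Given $n$ iid observations, let $\widehat\omega$ stack the cell averages of $R$, and set $\widehat\vartheta:=\mathcal G(\widehat\omega)$.

\begin{proposition}\label{prop_est}
Under the conditions of Proposition \ref{prop_main} and $E[Y^{2m}]<\infty$, the estimator is well defined with probability approaching one, and $\sqrt n(\widehat\vartheta-\vartheta)\to_dN(0,\dot{\mathcal G}\Omega\dot{\mathcal G}\tp)$. Here $\dot{\mathcal G}$ is the Jacobian of $\mathcal G$ at $\omega$, and $\Omega$ is block diagonal with blocks $\mathrm{Var}[R|z,v]/\Pr(Z=z,V=v)$.
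\end{proposition}

This approximation is pointwise. It may be poor when $Q$ is close to a matrix of lower rank or when $Y$ has heavy tails.

\section{Identification without the Rank Condition}

In this section we drop Assumption \ref{assn_2}. We also consider the full independence versions of Assumption \ref{assn_1}(a)(b).

\begin{assumption}\label{assn_3}
Assumption \ref{assn_1}(c)--(e) holds, $\ve\Perp Z\,|\,V$, and $T\Perp\ve\,|\,(T^*,Z,V)$.
\end{assumption}

\begin{proposition}\label{prop_finite}
(a) Maintain either Assumption \ref{assn_1} with $m\ge7$ or Assumption \ref{assn_3}. Then the identified set of $\beta(v)$ has at most three elements or is of the form $\{\pm\beta_1,\pm\beta_2\}$. In particular, it has at most three elements if the sign of $p_{1v}-p_{0v}$ is known.

(b) Let $K=2$ and $L=1$, and let $\beta_1,\beta_2,\beta_3$ be any nonzero numbers with distinct absolute values. Under either assumption in (a), each of $\{\beta_1,\beta_2,\beta_3\}$ and $\{\pm\beta_1,\pm\beta_2\}$ is the identified set of $\beta$ for some observed distribution with $\Delta_{11}[Y]>0$.

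(c) Let $K=2$ and $L=1$. Under Assumption \ref{assn_1} with $m=6$, the identified set of $\beta$ can contain an interval.
\end{proposition}

Part (b) shows that both bounds in (a) are attained. When $\beta_1,\beta_2,\beta_3>0$, all three structures in our construction have $\Pr(T^*=1|\ve,Z=1)>\Pr(T^*=1|\ve,Z=0)$, so ruling out defiers would not restore point identification. Part (c) shows that seven moments cannot be reduced to six in (a).

Under Assumption \ref{assn_3}, point identification can fail only if the latent distributions satisfy an exact linear relation among their translates. To state this, let $K=2$ and $L=1$, suppose that $U$ has a density $f$, and let $f_z(y):=f(y)\Pr(T^*=1|U=y,Z=z)$. Write $(\tau_sg)(y):=g(y-s)$.

\begin{proposition}\label{prop_normal}
Maintain Assumption \ref{assn_3}. If the functions $\tau_sf,\tau_sf_0,\tau_sf_1$, $s\in\mathbb R$, are linearly independent, then $\alpha$, $\beta$, $a_z$, $b_z$ and $\Pr(T^*=1|Z)$ are identified. This condition holds in Example \ref{ex_normal} for every $\rho\neq0$.
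\end{proposition}

The condition is imposed on the true structure only. Thus data from an endogenous normal selection model identify all these parameters, with no exceptional parameter values, even if the researcher does not assume normality.

\section{Conclusion}

An instrument that is independent of the regression error can correct both endogeneity and nondifferential misclassification, even when it changes the misclassification rates. We have given a closed-form solution, the exact number of moments needed for generic identification, and the largest identified sets that remain in the exceptional cases. These results rest on restrictions on higher moments of the error. When those are doubtful, the exclusion restrictions of \citet{yanagi19} and the bounds cited in the introduction remain the alternatives.

\section{Proofs}

\begin{proof}[Proof of Proposition \ref{prop_exog}]
Fix $v$ and let $e_j:=E[\ve|T^*=j,V=v]$. By (\ref{model}) and (\ref{ks}), $e_0+(e_1-e_0)p_{zv}=0$ for $z=0,1$. Since $p_{0v}\ne p_{1v}$, we get $e_0=e_1=0$.
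\end{proof}

The remaining proofs use two lemmas. Unless stated otherwise, $\equiv$ denotes congruence modulo $t^m$. We encode the moment vector $\omega$ of Section 3 by
\[
M_{zv}:=E[e^{tY}|z,v],\qquad N_{zv}:=E[(T-\tfrac12)e^{tY}|z,v],
\]
and the latent moments in $\psi$ by
\[
A_v:=E[e^{tU}|V=v],\qquad B_{zv}:=E[T^*e^{tU}|z,v].
\]
Here $M_{zv}$ and $A_v$ are truncated after degree $m$ and have constant term one, while $N_{zv}$ and $B_{zv}$ are truncated after degree $m-1$. Let $\phi_{zv}:=(M_{zv}-M_{0v})/t$, so that $\phi_{zv}(0)=\Delta_{zv}[Y]$, and let
\[
F_{zv}(\lambda):=c_zM_{zv}+d_zN_{zv}-c_0M_{0v}-d_0N_{0v}\equiv\Delta_{zv}[W_\lambda e^{tY}].
\]
By (\ref{H}), for every $\lambda$,
\begin{equation}\label{qF}
\sum_{k<m}(q_{kzv}\tp\lambda)\,t^k/k!\equiv F_{zv}(\lambda)/\phi_{zv}.
\end{equation}

We have $e^{tY}=e^{tU}+(e^{\beta(V)t}-1)T^*e^{tU}$. Assumption \ref{assn_1}(b)(d) gives $E[TY^k|z,v]=a_zE[Y^k|z,v]+(b_z-a_z)E[T^*Y^k|z,v]$ for $k<m$. Together with Assumption \ref{assn_1}(a), these yield
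\begin{equation}\label{forward}
\begin{aligned}
M_{zv}&\equiv A_v+(e^{\beta(v)t}-1)B_{zv}\pmod{t^{m+1}},\\
N_{zv}&\equiv(a_z-\tfrac12)M_{zv}+(b_z-a_z)e^{\beta(v)t}B_{zv}.
\end{aligned}
\end{equation}
Equation (\ref{forward}) defines a polynomial map $\psi\mapsto\omega(\psi)$ on all real vectors $\psi$, whether or not they come from a structure.

\begin{lemma}\label{lem_alg}
Let $\omega$ be any real vector, and let $\theta$ have $a_z<b_z$ and $\beta(v)\ne0$. Define $\lambda$ by (\ref{lambda}). Then $\theta$ extends to a vector $\psi$ with $\omega(\psi)=\omega$ if and only if
\begin{equation}\label{E}
F_{zv}(\lambda)\equiv\kappa_{\beta(v)}\,\phi_{zv}\qquad\text{for all $z\ge1$ and all $v$.}
\end{equation}
The extension is unique.
\end{lemma}

\begin{proof}
Fix $v$ and write $\beta$ for $\beta(v)$. The second line of (\ref{forward}) is equivalent to $e^{\beta t}B_{zv}\equiv(c_z+\frac12)M_{zv}+d_zN_{zv}$, which determines $B_{zv}$. The first line then reads
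\begin{equation}\label{A}
A_v\equiv M_{zv}-(1-e^{-\beta t})\bigl[(c_z+\tfrac12)M_{zv}+d_zN_{zv}\bigr]\pmod{t^{m+1}}.
\end{equation}
The right side has constant term one. So $A_v$ exists, and is unique, exactly when the right side does not depend on $z$, that is, when
\[
\tfrac12(1+e^{-\beta t})\,t\phi_{zv}\equiv(1-e^{-\beta t})F_{zv}(\lambda)\pmod{t^{m+1}}.
\]
Since $1-e^{-\beta t}$ is $t$ times an invertible series, this is equivalent to (\ref{E}).
\end{proof}

\begin{lemma}\label{lem_real}
Let $P$ be a distribution of $(Y,T,Z,V)$ with $E|Y|^m<\infty$ and all $\Delta_{zv}[Y]\ne0$, and let $r:=\Pr(T=1|Y,Z,V)$. Suppose that $\theta$ has all $\beta(v)\ne0$, solves (\ref{E}), and satisfies $0\le a_Z<r<b_Z\le1$ almost surely. Then $P$ is generated by a structure with parameter $\theta$ that satisfies Assumption \ref{assn_1} and $T\Perp\ve\,|\,(T^*,Z,V)$.
\end{lemma}

\begin{proof}
Draw $(Y,Z,V)$ from $P$. Given these, let $T^*=1$ with probability
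\[
\frac{r-a_Z}{b_Z-a_Z}=c_Z+\tfrac12+d_Z(r-\tfrac12).
\]
Given $(Y,T^*,Z,V)$, let $T=1$ with probability $a_Z+(b_Z-a_Z)T^*$. Then $(Y,T,Z,V)$ has distribution $P$, Assumption \ref{assn_1}(d) holds, and $T\Perp Y\,|\,(T^*,Z,V)$. For $U=Y-\beta(V)T^*$ we have $e^{tU}=e^{tY}-(1-e^{-\beta(V)t})T^*e^{tY}$, so $E[e^{tU}|z,v]$ is the right side of (\ref{A}) modulo $t^{m+1}$. By (\ref{E}), it does not depend on $z$. Setting $\alpha(v):=E[U|V=v]$ and $\ve:=U-\alpha(V)$ gives (\ref{model}) and Assumption \ref{assn_1}(a)(b). Part (c) follows from $\beta(v)(p_{zv}-p_{0v})=\Delta_{zv}[Y]\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_main}]
Take any structure that satisfies Assumption \ref{assn_1} and generates the data. It satisfies (\ref{forward}), hence (\ref{E}) by Lemma \ref{lem_alg}, hence (\ref{key}) by (\ref{qF}). So its $\lambda$ lies in the null space of $Q$, which is a line by Assumption \ref{assn_2}. Since $d_0>0$, the vector $\ell$ exists and $\lambda=d_0\ell$. The coefficients of $t^0$ and $t^2$ in (\ref{key}) give
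\[
q_{01v}\tp\lambda=1/\beta(v),\qquad q_{21v}\tp\lambda=\beta(v)/6.
\]
Multiplying them at $v=1$ gives $6d_0^2(q_{011}\tp\ell)(q_{211}\tp\ell)=1$. This proves the first line of (\ref{closed}). The second line follows from $E[W_\lambda|T^*,Z,V]=T^*-1/2$ and (\ref{model}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_count}]
Let $J:=L\lfloor m/2\rfloor$. This is the number of pairs $(k,v)$ with $k<m$ odd.

\medskip\noindent\emph{Part (a).} Each minor of $Q$ is a polynomial in $\psi$ divided by a product of powers of the $\phi_{zv}(0)$. Under Assumption \ref{assn_1} the rank is at most $2K-1$, because $Q\lambda=0$. It therefore suffices to find one real vector $\psi$, not necessarily attained by a structure, at which all $\phi_{zv}(0)\neq0$ and the rank is at least $2K-1$.

Order the $J$ pairs so that $(1,1)$ comes first. Start from $M_{0v}=1$ and $N_{0v}=t^2$ for all $v$. If there is a second pair $(k,v)$, add $t^k$ to that $M_{0v}$. If there is a third pair $(k,v)$, add $t^k$ to that $N_{0v}$. Then set
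\begin{equation}\label{point}
M_{zv}:=M_{0v}+zt,\qquad N_{zv}\equiv N_{0v}+z\kappa_1.
\end{equation}
Now $\phi_{zv}=z$, and (\ref{E}) holds with $c_z=0$, $d_z=1$ and $\beta(v)=1$. By Lemma \ref{lem_alg}, this $\omega$ equals $\omega(\psi)$ for some $\psi$.

It remains to show that $Q\lambda=0$ and $d_0=0$ imply $\lambda=0$. By (\ref{qF}), these conditions give even polynomials $\gamma_v$ such that, for all $z\ge1$,
\[
(c_z-c_0)M_{0v}+c_zzt+d_zN_{0v}+d_zz\kappa_1\equiv z\gamma_v.
\]
The coefficient belonging to the first pair gives $c_z=0$ for $z\ge1$. If $J\ge2$, the second pair then gives $c_0=0$. If $J\ge3$, the third pair gives $d_z=0$, and we are done. Suppose that $J\le2$, and let $g_0$ and $g_2$ be the coefficients of $t^0$ and $t^2$ in $\gamma_1$. Comparing these coefficients gives
\[
zd_z=c_0+zg_0,\qquad d_z(1+z/12)=zg_2.
\]
Hence $(c_0+zg_0)(1+z/12)-z^2g_2$, a polynomial in $z$ of degree at most two, vanishes at $z=1,\dots,K-1$, and also at $z=0$ if $J=2$. It has $K+J-2\ge3$ roots, so it is zero. Thus $c_0=g_0=0$, and then $d_z=0$ for all $z$.

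\medskip\noindent\emph{Part (b).} We first construct an open set of attainable $\psi$; this step is valid for all $(K,L,m)$. For each $\omega$ there are unique polynomials $f_{zv}$ and $g_{zv}$, of degrees at most $m$ and $m-1$, whose moments on $[0,1]$ are those encoded by $M_{zv}$ and $N_{zv}$. They depend continuously on $\omega$. They equal $1$ and $0$ at the point $\omega^\circ$ where $M_{zv}$ is the truncation $M^\circ$ of $(e^t-1)/t$ and $N_{zv}=0$. So $|g_{zv}|<f_{zv}/10$ on $[0,1]$ for all $\omega$ in an open neighborhood $\mathcal O$ of $\omega^\circ$. For $\omega\in\mathcal O$, let $P_\omega$ be the distribution under which, in cell $(z,v)$, $Y$ has density $f_{zv}$ on $[0,1]$ and $r=1/2+g_{zv}(Y)/f_{zv}(Y)$. Its moment vector is $\omega$, and $2/5<r<3/5$. Define the open sets
\begin{align*}
\Theta&:=\{\theta:0<a_z<2/5,\ 3/5<b_z<1,\ \beta(v)\ne0\text{ for all }z,v\},\\
\Psi&:=\{\psi:\theta\in\Theta,\ \omega(\psi)\in\mathcal O,\ \phi_{zv}(0)\ne0\text{ for all }z\ge1\text{ and all }v\}.
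\end{align*}
The set $\Psi$ is nonempty: apply Lemma \ref{lem_alg} with $c_z=0$, $d_z=2$, $\beta(v)=1$, $M_{zv}=M^\circ+\eta zt$ and $N_{zv}\equiv\eta z\kappa_1/2$ for a small $\eta>0$. By the two lemmas, each $\psi\in\Psi$ belongs to a structure of the required kind that generates $P_{\omega(\psi)}$. Every $\theta'\in\Theta$ that solves (\ref{E}) at $\omega(\psi)$ gives another such structure. It thus suffices to find, for all $\psi$ in a nonempty open subset of $\Psi$, a solution $\theta'\in\Theta$ with $\beta'\ne\beta$. When (\ref{count}) fails, one of the following three cases applies.

\smallskip\noindent\emph{Case 1: $m\le2$.} Here $\kappa_\beta\equiv1/\beta$. So if $(\lambda,\beta)$ solves (\ref{E}), then so does $(s\lambda,\beta/s)$, and this solution lies in $\Theta$ for $s$ near one.

\smallskip\noindent\emph{Case 2: $K=3$, $L=1$, $m=3$.} The linear map $\lambda\mapsto(F_{11}(\lambda),F_{21}(\lambda))$ modulo $t^3$ has a $6\times6$ matrix whose determinant is a polynomial in $\psi$. At the point (\ref{point}), a null vector satisfies $c_z=0$, $zd_z=c_0$ and $d_z(1+z/12)=d_0$ for $z=1,2$. Hence $c_0(1/z+1/12)=d_0$ for $z=1,2$, which forces $\lambda=0$. The determinant is therefore nonzero on a dense open subset of $\Psi$. On that subset, (\ref{E}) has a solution $\lambda'$ near $\lambda$ for every $\beta'$ near $\beta$.

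\smallskip\noindent\emph{Case 3: $K=2$, and either $L=1$ and $3\le m\le5$, or $L=2$ and $m=3$.} Let $\theta$ have $(d_0,d_1)=(2,2)$ and $\beta(v)=v+1$. Let $\theta'$ have $(d_0,d_1)=(2,3)$ and $\beta'(v)=1$. Let $c_0=c_1=0$ in both, so that $\theta,\theta'\in\Theta$. Define $\omega$ by
\begin{gather*}
M_{0v}=M^\circ+\eta vt,\qquad M_{1v}=M_{0v}+\eta t,\\
2N_{1v}-2N_{0v}\equiv\eta\kappa_{v+1},\qquad3N_{1v}-2N_{0v}\equiv\eta\kappa_1.
\end{gather*}
For small $\eta>0$ we have $\omega\in\mathcal O$, and both $\theta$ and $\theta'$ solve (\ref{E}). Let $\psi^*\in\Psi$ be the extension of $\theta$. We claim that the derivative of $(F_{1v}(\lambda)-\kappa_{\beta(v)}\phi_{1v})_v$ modulo $t^m$ with respect to $(\lambda,\beta)$ is surjective at $\theta'$. The implicit function theorem then gives a solution near $\theta'$ for every $\psi$ near $\psi^*$, as required.

The range of the derivative is spanned by the $L$-tuples $(M_{0v})_v$, $(t)_v$, $(\kappa_1)_v$ and $(\kappa_{v+1})_v$, and by the tuples that have $\dot\kappa:=\partial\kappa_\beta/\partial\beta|_{\beta=1}$ in one position and zero elsewhere. If $L=1$, the coordinates of $\kappa_1,\kappa_2,\dot\kappa$ modulo $t^5$ in the basis $1,t^2/12,-t^4/720$ are
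\[
(1,1,1),\qquad(1/2,2,8),\qquad(-1,1,3),
\]
with determinant $-9$. If $L=2$ and $m=3$, then $\dot\kappa=(-1,1)$ in the basis $1,t^2/12$, so modulo $\dot\kappa$ an even polynomial is determined by the sum of its coordinates. These sums are $(2,2)$ for $(\kappa_1)_v$ and $(5/2,10/3)$ for $(\kappa_{v+1})_v$, which are linearly independent. In both situations the range contains all even tuples. The odd tuples form a space of dimension $J\le2$. If $J=1$, it is spanned by $t$. If $J=2$, it is spanned by $(t)_v$ and the odd part of $(M_{0v})_v$: for $L=1$ the coefficient of $t^3$ in $M^\circ$ is nonzero, and for $L=2$ the coefficients of $t$ in $M_{01}$ and $M_{02}$ differ. This proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_est}]
The null space of $Q$ is spanned by a vector with a nonzero $d_0$-entry, so the other $2K-1$ columns of $Q$ are linearly independent. Hence $\ell$ is a smooth function of $\omega$ near the true value. At that value, the expression under the square root in (\ref{closed}) is $d_0^{-2}>0$, and all denominators in (\ref{closed}) and (\ref{lambda}) are nonzero. So $\mathcal G$ is smooth there. The central limit theorem gives $\sqrt n(\widehat\omega-\omega)\to_dN(0,\Omega)$, and the delta method completes the proof.
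\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_finite}]
\emph{Part (a).} Fix $v$ and use only $z\in\{0,1\}$, so that $\lambda\in\mathbb R^4$. Under Assumption \ref{assn_1} with $m\ge7$, let $\Gamma(\lambda):=F_{1v}(\lambda)/\phi_{1v}$ modulo $t^7$. This linear map is determined by the data. It sends $(1,0,1,0)\tp$ to $t$. By (\ref{E}), it sends the $\lambda$ of any structure consistent with the data to the $\kappa_{\beta(v)}$ of that structure.

Suppose that the identified set contains numbers $\beta_1,\dots,\beta_j$ with distinct absolute values, where $j\le4$. By (\ref{kappa}) and the Vandermonde determinant in $\beta_1^2,\dots,\beta_j^2$, the series $t,\kappa_{\beta_1},\dots,\kappa_{\beta_j}$ are linearly independent modulo $t^7$. They lie in the range of $\Gamma$, which has dimension at most four. Hence $j\le3$, and $\Gamma$ is injective if $j=3$.

Suppose next that the set contains both $\beta$ and $-\beta$, with vectors $\lambda$ and $\lambda'$. Then $\Gamma(\lambda+\lambda')=\kappa_\beta+\kappa_{-\beta}=0$, while $\lambda+\lambda'\ne0$ because its $d_0$-entry is positive. So $\Gamma$ is not injective, and at most two absolute values occur. This proves the first claim. The second follows because $\Delta_{1v}[Y]=\beta(v)(p_{1v}-p_{0v})$ then fixes the sign of $\beta(v)$.

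Under Assumption \ref{assn_3} we use characteristic functions instead. Independence gives $\Delta_{1v}[e^{itU}]=0$ for real $t$, that is,
\[
\Delta_{1v}[e^{itY}]=(1-e^{-i\beta(v)t})\,\Delta_{1v}[T^*e^{itY}].
\]
This is nonzero for small $t\ne0$ by Assumption \ref{assn_1}(c)(e). Define $\Gamma(\lambda)$ as the function $it\,\Delta_{1v}[W_\lambda e^{itY}]/\Delta_{1v}[e^{itY}]$, identifying functions that agree for all small $t\neq0$. Then $\Gamma$ sends $(1,0,1,0)\tp$ to $it$. The $\lambda$ of a structure satisfies $\Delta_{1v}[W_\lambda e^{itY}]=\Delta_{1v}[(T^*-\frac12)e^{itY}]$, so $\Gamma(\lambda)=\kappa_{\beta(v)}(it)$. The rest of the argument is unchanged.

\medskip\noindent\emph{Part (b).} Let $\nu(y):=e^{-|y|}/2$, and let $u_j$ be the uniform density on $[-|\beta_j|/2,|\beta_j|/2]$. Let $g:=\nu*u_1*u_2*u_3$, let $g_j$ be the same convolution with $u_j$ omitted, and let $D:=-g'$. Since $g=g_j*u_j$, for each $j$ and $\beta=\pm\beta_j$ we have
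\begin{equation}\label{D}
D(y)=\frac{g_j(y-\beta/2)-g_j(y+\beta/2)}\beta.
\end{equation}
Also $\int D=0$ and $\int yD(y)\,dy=1$. Define the densities $h_j(y):=[g_j(y-\beta_j/2)+g_j(y+\beta_j/2)]/2$. Both $g_j$ and $h_j$ are mixtures of translates of $\nu$ by bounded amounts. So $h_j/\nu$ is bounded and bounded away from zero, and $D/\nu$ is bounded.

Let $h$ be a density with $h/\nu$ bounded and bounded away from zero, and let $G_0,G_1$ be functions with $G_z/\nu$ bounded. For small $\eta>0$, let $P$ be the distribution under which $Y$ given $Z=z$ has density $f^Y_z$, where
\[
f_z^Y:=h+(z-\tfrac12)\eta D,\qquad\Pr(T=1|Y=y,Z=z):=\tfrac12+\eta G_z(y)/f_z^Y(y).
\]
All moments of $Y$ are finite, and $\Delta_{11}[Y]=\eta$. We claim that $\beta\in\{\beta_j,-\beta_j\}$ is in the identified set for all small $\eta$ if there are numbers $x\in\mathbb R$ and $d_0,d_1>1$ such that
\begin{equation}\label{span}
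xh+d_1G_1-d_0G_0=h_j/\beta.
\end{equation}

To see this, put $c_z:=(z-\frac12)\eta x$. As $\eta\to0$, the rates $a_z$ and $b_z$ in (\ref{lambda}) tend to $\frac12-\frac1{2d_z}$ and $\frac12+\frac1{2d_z}$, and $r\to\frac12$ uniformly. So for small $\eta$ we have $0<a_Z<r<b_Z<1$ with uniform slack, and we can construct $T^*$ as in Lemma \ref{lem_real}. Given $Z=z$, the density of $Y$ on the event $T^*=1$ is $k_z:=(c_z+\frac12)f_z^Y+\eta d_zG_z$. By (\ref{span}) and (\ref{D}),
\begin{align*}
(k_1-k_0)(y)&=\eta\bigl[D(y)/2+h_j(y)/\beta\bigr]=\eta g_j(y-\beta/2)/\beta,\\
(f_1^Y-k_1)(y)-(f_0^Y-k_0)(y)&=-\eta g_j(y+\beta/2)/\beta.
\end{align*}
The density of $U$ given $Z=z$ is $(f_z^Y-k_z)(y)+k_z(y+\beta)$, and by these two identities it does not depend on $z$. Moreover, $p_{11}-p_{01}=\eta/\beta\neq0$. The structure thus satisfies Assumption \ref{assn_3}, and Assumption \ref{assn_1} for every $m$, which proves the claim. The first identity also shows that $\Pr(T^*=1|\ve,Z)$ is increasing in $Z$ when $\beta>0$.

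For four points, take $h=h_1$ and $G_0=G_1=h_2$. For $\beta=\pm\beta_1$, (\ref{span}) holds with $x=1/\beta$ and $d_0=d_1=2$. For $\beta=\pm\beta_2$, it holds with $x=0$, $d_0=2+1/|\beta|$ and $d_1=d_0+1/\beta$.

For three points, take $h:=h_1+\delta(h_2-h_3)$, where $\delta\beta_1\beta_2<0$ and $|\delta|$ is so small that $h\ge h_1/2$. Let $S:=(h_1/\beta_1,h_2/\beta_2,h_3/\beta_3)\tp$ and $w:=(\beta_1,\delta\beta_2,-\delta\beta_3)\tp$, so that $w\tp S=h$. Because $w$ has entries of both signs, the plane $w^\perp$ contains a strictly positive vector. It therefore has a basis $\mathbf d_0,\mathbf d_1$ all of whose entries exceed one. Choose $\mathbf x$ with $w\tp\mathbf x=1$. Then $S(y)-\mathbf xh(y)\in w^\perp$ for every $y$, so
\[
S(y)=\mathbf xh(y)+\mathbf d_1G_1(y)-\mathbf d_0G_0(y),
\]
where $G_0$ and $G_1$ are linear combinations of $h_1,h_2,h_3$. Row $j$ of this identity is (\ref{span}) for $\beta=\beta_j$.

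In both constructions, part (a) shows that the identified set has no further elements.

\medskip\noindent\emph{Part (c).} Take the three-point distribution above, and let $\lambda_j$ be the vector of the structure with coefficient $\beta_j$. Modulo $t^6$, the series $\kappa_{\beta_1},\kappa_{\beta_2},\kappa_{\beta_3}$ form a basis of the even polynomials. Hence $\kappa_\beta\equiv\sum_js_j(\beta)\kappa_{\beta_j}$, with continuous coefficients that equal $(1,0,0)$ at $\beta=\beta_1$. The pair $(\sum_js_j(\beta)\lambda_j,\beta)$ solves (\ref{E}) with $m=6$. The inequalities of Lemma \ref{lem_real} hold with uniform slack at $\beta_1$, so the lemma applies to every $\beta$ near $\beta_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_normal}]
Given $Z=z$, the density of $Y$ is $f_z^Y=(f-f_z)+\tau_\beta f_z$, and its density on the event $T=1$ is $a_z(f-f_z)+b_z\tau_\beta f_z$. Take another structure that satisfies Assumption \ref{assn_3} and generates the data, with parameters $a_z',b_z'$ and $\beta'\ne0$. Let $k_z$ be its density of $Y$ on the event $T^*=1$ given $Z=z$. The density on $T=1$ also equals $a_z'f^Y_z+(b_z'-a_z')k_z$, so
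\[
k_z=u_z(f-f_z)+w_z\tau_\beta f_z,\qquad u_z:=\frac{a_z-a_z'}{b_z'-a_z'}<w_z:=\frac{b_z-a_z'}{b_z'-a_z'}.
\]
Independence in this structure says that $f_z^Y+(\tau_{-\beta'}-\tau_0)k_z$ is the same for $z=0$ and $z=1$. By linear independence, the combination of translates of $f_z$ in this expression must have zero coefficients:
\[
(1-w_z)\tau_\beta-(1-u_z)\tau_0+w_z\tau_{\beta-\beta'}-u_z\tau_{-\beta'}=0.
\]
If $\beta'\ne\pm\beta$, the four shifts are distinct, so $w_z=1$ and $w_z=0$, a contradiction. If $\beta'=-\beta$, the coefficients of $\tau_0$ and $\tau_{2\beta}$ give $u_z=1$ and $w_z=0$, contradicting $u_z<w_z$. Hence $\beta'=\beta$, and the coefficients of $\tau_\beta$ and $\tau_{-\beta}$ give $w_z=1$ and $u_z=0$. Thus $a_z'=a_z$ and $b_z'=b_z$. These values determine $\Pr(T^*=1|Z)$ and $\alpha$.

In Example \ref{ex_normal}, $f$ is the $N(\alpha,\sigma^2)$ density and $f_z(y)=f(y)\Phi(\pi_z+\rho(y-\alpha))$. Suppose that a finite sum $\sum_s(x_s\tau_sf+x_{0s}\tau_sf_0+x_{1s}\tau_sf_1)$ vanishes. Dividing by $f$ gives, with constants $C_s>0$,
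\[
\sum_sC_se^{sy/\sigma^2}\Bigl[x_s+\sum_{z=0,1}x_{zs}\Phi\bigl(\pi_z+\rho(y-s-\alpha)\bigr)\Bigr]=0.
\]
As $\rho y\to-\infty$, the terms involving $\Phi$ decay faster than every exponential. A nontrivial combination of distinct real exponentials cannot do so, and therefore all $x_s=0$. As $\rho y\to+\infty$, the same argument applied to $1-\Phi$ gives $x_{0s}+x_{1s}=0$. We are left with $\sum_sx_{1s}\tau_s(f_1-f_0)=0$. The Fourier transform of $f_1-f_0$ is nonzero near the origin, because $\int(f_1-f_0)\ne0$. Hence $\sum_sx_{1s}e^{ist}=0$ for all small $t$, and all $x_{1s}=0$.
\end{proof}

\end{document}
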